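\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[Ground states with fast diffusion on the sphere]{A short proof of the classification of ground states for an aggregation model with fast diffusion on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbs}{\mathbb S}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rhou}{\rho_{\mathrm{uni}}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bh}{\bar{h}}

\begin{document}

\begin{abstract}
Fetecau and Park classified the ground states of a free energy on the sphere in which a fast diffusion entropy competes with a quadratic attraction. We give a short, self-contained proof of their theorem. A tangent line inequality reduces the minimization over all probability measures, singular ones included, to the maximization of a function of one variable. The shape of this function follows from a first order differential identity for a Wronskian, which replaces the use of Legendre functions. The argument also yields the existence of ground states, their uniqueness up to rotation, and the critical values of the parameters.
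\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

The subject of this note is the free energy
\begin{equation}
\label{eqn:energy}
E[\mu]=\frac{1}{m-1}\int_{\bbs^d}\rho^m\dS+\frac{\kappa}{4}\iint_{\bbs^d\times\bbs^d}\|x-y\|^2\dd\mu(x)\dd\mu(y),
\qquad \mu\in\calP(\bbs^d),
\end{equation}
where $d\geq1$, $0<m<1$ and $\kappa>0$. Here $\calP(\bbs^d)$ is the set of Borel probability measures on the unit sphere of $\mathbb R^{d+1}$, $\mathrm dS$ is the surface measure, and $\rho$ is the density of the absolutely continuous part of $\mu$. The entropy alone is minimized by the uniform density $\rhou=1/|\bbs^d|$, and the interaction alone by a Dirac mass. The question is which measures minimize the sum.

With the entropy $\int\rho\log\rho\dS$, this is the Onsager model \cite{Onsager} with dipolar potential, whose phase transition is described in \cite{FS,FL,FPV1}. Exponents $m>1$ are treated in \cite{FPV2,FP2}. For $m<1$ a Dirac mass has finite energy, and part of the mass of a minimizer may condense at a point, as it does in Euclidean space \cite{CDFL}. The ground states of \eqref{eqn:energy} were determined by Fetecau and Park \cite[Theorem 4.1]{FP}. In terms of $p=\frac1{1-m}>1$, there are three regimes:
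\begin{itemize}
\item[i)] $p\geq\frac d2$, that is, $1-\frac2d\leq m<1$;
\item[ii)] $\frac{d-1}2<p<\frac d2$, that is, $d\geq3$ and $1-\frac2{d-1}<m<1-\frac2d$;
\item[iii)] $p<\frac{d-1}2$, that is, $d\geq4$ and $0<m<1-\frac2{d-1}$.
\end{itemize}
As $\kappa$ grows, the ground state leaves $\rhou$ continuously in cases i) and ii), and in case ii) it later acquires an atom. In case iii) it jumps from $\rhou$ to a measure with an atom. The endpoint $m=1-\frac2d$ is not considered in \cite{FP}; we have added it to case i).

The proof in \cite{FP}, which is the only one we know, has three parts. Perturbation and symmetry arguments first restrict the form of a minimizer. The Euler--Lagrange equations are then solved, and their solutions are counted by means of the monotonicity of a function $H$. This monotonicity is the hardest point; as in \cite{FPV2}, it is derived from two integral representations of associated Legendre functions and Chebyshev's inequality. Finally, the energies of the various branches are compared in four separate computations.

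We replace the first and third parts by one inequality (Proposition \ref{prop:reduction}), which applies to every measure and does not presuppose that a minimizer exists. For the second part, we observe that the determinant which gives the sign of $H'$ solves a first order linear equation with a source of fixed sign (Lemma \ref{lem:H}). No result from the literature is needed.

Several ingredients are borrowed. Linearizing a quadratic attraction with an auxiliary field is the Hubbard--Stratonovich device of mean field theory, and a simple case of Toland's duality \cite{Toland}. For linear diffusion, the analogue of our function $G_\kappa$ is used in \cite{FPV1} to compare two critical points, and the phase diagram is read off a ratio like our $K$ in \cite{DFL}. Minimizers of a sublinear entropy in a given potential, as in Lemma \ref{lem:field}, are well understood \cite{FLST,CGV}. The equilibria, the function $H$, and the expression of $H'$ by a determinant all come from \cite{FP}. What we add is the identity \eqref{eqn:wronskian}, an argument in the manner of Sturm's comparison theorem, and the use of the reduction to handle all branches at once.

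Section \ref{sect:reduction} introduces a curve of candidate minimizers and reduces the problem to this curve. Section \ref{sect:critical} locates the equilibria on it and the critical values of $\kappa$. The classification (Theorem \ref{thm:main}) is stated and proved in Section \ref{sect:minimizers}.

\section{Candidate minimizers and reduction of the energy}
\label{sect:reduction}

Integrals with no indicated domain are over $\bbs^d$. Let $c_\mu=\int x\dd\mu(x)$ be the centre of mass of $\mu$. Since $\|x-y\|^2=2-2\langle x,y\rangle$ on the sphere,
\begin{equation}
\label{eqn:energy-c}
E[\mu]=-p\int\rho^m\dS-\frac\kappa2\|c_\mu\|^2+\frac\kappa2 .
\end{equation}
This is finite, because $\rho^m\leq1+\rho$, and it is invariant under rotations.

\subsection{A curve of candidates}
Fix $x_0\in\bbs^d$ and write $t=\langle x,x_0\rangle=\cos\theta$. For $q>0$ and $\eta>1$, set
\begin{equation}
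\label{eqn:ZY}
\begin{aligned}
Z_q(\eta)&=\int(\eta-t)^{-q}\dS,\\
Y_q(\eta)&=\frac1q\int t\,(\eta-t)^{-q}\dS=\frac1d\int(1-t^2)(\eta-t)^{-q-1}\dS .
\end{aligned}
\end{equation}
The last equality is an integration by parts in $\theta$, the weight being $\sin^{d-1}\theta$. Both functions are smooth and positive. Since $\int t^2\dS=|\bbs^d|/(d+1)$,
\begin{equation}
\label{eqn:asymp}
Z_q\sim|\bbs^d|\,\eta^{-q},\qquad Y_q\sim\frac{|\bbs^d|}{d+1}\,\eta^{-q-1}\qquad\text{as }\eta\to\infty .
\end{equation}
As $\eta\searrow1$, $Z_p(\eta)$ increases to $Z_p(1)=\int(1-t)^{-p}\dS$. This is finite exactly when $\theta^{d-1-2p}$ is integrable at $0$, that is, when $p<d/2$. Thus
\begin{equation}
\label{eqn:h-eta}
h=(p-1)Z_p(\eta)^{1/p}
\end{equation}
is a decreasing homeomorphism from $\eta\in(1,\infty)$ to $h\in(0,\bh)$, where $\bh=(p-1)Z_p(1)^{1/p}$ is infinite in case i) and finite otherwise. When $\bh<\infty$, we put
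\[
\brho=\frac{(1-t)^{-p}}{Z_p(1)},\qquad \mu_\alpha=\alpha\delta_{x_0}+(1-\alpha)\brho\dS\quad(0\leq\alpha<1).
\]
Define probability measures $\nu_h$, for $h\geq0$, by
\begin{equation}
\label{eqn:nu}
\nu_h=\begin{cases}
\rhou\dS, & h=0,\\[2pt]
Z_p(\eta)^{-1}(\eta-t)^{-p}\dS\ \text{ with $\eta$ given by \eqref{eqn:h-eta}}, & 0<h<\bh,\\[2pt]
\mu_\alpha\ \text{ with } 1-\alpha=(\bh/h)^p, & h\geq\bh .
\end{cases}
\end{equation}
These definitions are made so that the density $u_h$ of the absolutely continuous part of $\nu_h$ satisfies
\begin{equation}
\label{eqn:V}
(p-1)\,u_h^{m-1}=V_h:=a_h-ht ,
\end{equation}
with $a_h=(p-1)|\bbs^d|^{1/p}$, $a_h=h\eta$ and $a_h=h$, respectively. Note that $V_h\geq0$, that $V_h>0$ away from $x_0$, and that $V_h(x_0)=0$ if $\nu_h$ has an atom.

By symmetry, $c_{\nu_h}=s(h)x_0$, where $s(0)=0$ and
\begin{equation}
\label{eqn:s}
s(h)=\frac{pY_p(\eta)}{Z_p(\eta)}\quad(0<h<\bh),\qquad
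s(h)=1-(1-\bs)\Bigl(\frac{\bh}{h}\Bigr)^{p}\quad(h\geq\bh),
\end{equation}
with $\bs=\int t\brho\dS$. When $p<d/2$, dominated convergence extends both formulas for $Y_p$ to $\eta=1$. There they give $dY_p(1)=\int(1+t)(1-t)^{-p}\dS=Z_p(1)+pY_p(1)$, and so
\begin{equation}
\label{eqn:sbar}
\bs=\frac{pY_p(1)}{Z_p(1)}=\frac{p}{d-p}\in(0,1).
\end{equation}
Together with \eqref{eqn:asymp}, this shows that $s$ is continuous on $[0,\infty)$. Also, $0<s(h)\leq1$ for $h>0$.

We call $\nu_h$ an \emph{equilibrium} if $h=\kappa s(h)$. In that case \eqref{eqn:V} is the Euler--Lagrange equation of $E$.

\subsection{Reduction to one variable}
We first replace the interaction by an external field of strength $h\geq0$:
\[
F_h[\mu]=-p\int\rho^m\dS-h\langle c_\mu,x_0\rangle .
\]

\begin{lemma}
\label{lem:field}
The measure $\nu_h$ is the unique minimizer of $F_h$ on $\calP(\bbs^d)$, and
\[
F_h[\nu_h]=F_0[\nu_0]-\int_0^hs(\xi)\dd\xi .
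\]
\end{lemma}

\begin{proof}
Let $\mu=\rho\dS+\mu_s$, with $\mu_s$ singular. The function $r\mapsto -pr^m$ is strictly convex and $pm=p-1$. So, by \eqref{eqn:V},
\[
-p\rho^m+V_h\rho\ \geq\ -pu_h^m+V_hu_h\qquad\text{on }\bbs^d\setminus\{x_0\},
\]
with equality only where $\rho=u_h$. Integrate, and use that $\int V_h\dd\mu_s\geq0$ while $V_h$ vanishes at the atom of $\nu_h$, if there is one. This gives
\[
-p\int\rho^m\dS+\int V_h\dd\mu\ \geq\ -p\int u_h^m\dS+\int V_h\dd\nu_h ,
\]
which is $F_h[\mu]+a_h\geq F_h[\nu_h]+a_h$. Equality requires that $\rho=u_h$ a.e.\ and that $\mu_s$ be concentrated at $x_0$. As both measures have mass one, it then follows that $\mu=\nu_h$.

Now let $\psi(h)=F_h[\nu_h]$. For $h,k\geq0$ we have $\psi(k)\leq F_k[\nu_h]=\psi(h)-(k-h)s(h)$. Exchanging $h$ and $k$, we get
\[
-(k-h)s(k)\leq\psi(k)-\psi(h)\leq-(k-h)s(h).
\]
Since $s$ is continuous, $\psi'=-s$.
\end{proof}

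\begin{proposition}[Reduction of the energy]
\label{prop:reduction}
Let
\[
G_\kappa(h)=\int_0^hs(\xi)\dd\xi-\frac{h^2}{2\kappa},\qquad h\geq0 .
\]

\noindent a) If $\nu_h$ is an equilibrium, then $E[\rhou]-E[\nu_h]=G_\kappa(h)$.

\noindent b) The function $G_\kappa$ attains its maximum. The global minimizers of $E$ on $\calP(\bbs^d)$ are exactly the rotations of the measures $\nu_h$ for which $h$ maximizes $G_\kappa$.
\end{proposition}

\begin{proof}
Suppose that $\kappa c_\mu=hx_0$ with $h\geq0$. Then \eqref{eqn:energy-c} reads $E[\mu]=F_h[\mu]+\frac{h^2}{2\kappa}+\frac\kappa2$, and in particular $E[\rhou]=F_0[\nu_0]+\frac\kappa2$. By Lemma \ref{lem:field},
\begin{equation}
\label{eqn:bound}
E[\rhou]-E[\mu]\leq G_\kappa(h),\qquad\text{with equality if and only if }\mu=\nu_h .
\end{equation}
Taking $\mu=\nu_h$ proves a).

Since $s\leq1$, we have $G_\kappa(h)\to-\infty$ as $h\to\infty$, so the maximum is attained. Every maximizer satisfies $h=\kappa s(h)$: either $h=0$, or $0=G_\kappa'(h)=s(h)-h/\kappa$. By a), the corresponding $\nu_h$ has energy $E[\rhou]-\max G_\kappa$. On the other hand, any $\mu\in\calP(\bbs^d)$ can be rotated so that $\kappa c_\mu=hx_0$ with $h\geq0$. Then \eqref{eqn:bound} gives $E[\mu]\geq E[\rhou]-\max G_\kappa$, with equality only if $h$ is a maximizer and $\mu=\nu_h$.
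\end{proof}

\section{Equilibria and critical values of $\kappa$}
\label{sect:critical}

For $h>0$, set $K(h)=h/s(h)$. Then $\nu_h$ is an equilibrium exactly when $K(h)=\kappa$, and
\begin{equation}
\label{eqn:Gprime}
G_\kappa'(h)=\frac{s(h)}{\kappa}\bigl(\kappa-K(h)\bigr).
\end{equation}
It remains to find the shape of $K$. It is governed by the number
\[
\gamma=2p+1-d,
\]
which is positive in cases i) and ii), and negative in case iii).

\subsection{The branch of densities}
For $0<h<\bh$, \eqref{eqn:h-eta} and \eqref{eqn:s} give $K(h)=1/H(\eta)$, where
\[
H(\eta)=\frac1m\,Y_p(\eta)\,Z_p(\eta)^{-1-1/p}.
\]
This is the function $H$ of \cite{FP}. By \eqref{eqn:asymp}, $K$ extends continuously to $h=0$, with
\[
K(0)=\kappa_1:=m(d+1)|\bbs^d|^{1-m}.
\]

\begin{lemma}
\label{lem:H}
For every $\eta>1$, $H'(\eta)$ has the sign of $\gamma$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eqn:ZY} gives $Z_q'=-qZ_{q+1}$ and $Y_q'=-(q+1)Y_{q+1}$. Hence
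\[
\frac{H'}{H}=\frac{(p+1)\,W}{Y_pZ_p},\qquad\text{where}\quad W=Y_pZ_{p+1}-Y_{p+1}Z_p .
\]
Integrate the identities $\eta-t=\eta\cdot1-t$ and $(1-t^2)-t(\eta-t)=1-\eta t$ against $(\eta-t)^{-q-1}\dS$. By \eqref{eqn:ZY}, the results are
\[
Z_q=\eta Z_{q+1}-(q+1)Y_{q+1},\qquad (d-q)Y_q=Z_{q+1}-(q+1)\eta Y_{q+1}.
\]
Solving for $Z_{q+1}$ and $Y_{q+1}$, we obtain the linear system
\begin{equation}
\label{eqn:system}
(\eta^2-1)Z_q'=q(d-q)Y_q-q\eta Z_q,\qquad (\eta^2-1)Y_q'=(d-q)\eta Y_q-Z_q .
\end{equation}
Therefore, for all $q,r>0$,
\[
(\eta^2-1)(Y_qZ_r)'=(d-q-r)\,\eta\,Y_qZ_r-Z_qZ_r+r(d-r)Y_qY_r .
\]
Take $(q,r)=(p,p+1)$, then $(q,r)=(p+1,p)$, and subtract. Both $d-2p-1$ and $(p+1)(d-p-1)-p(d-p)$ are equal to $-\gamma$, so $(\eta^2-1)W'=-\gamma\eta W-\gamma Y_pY_{p+1}$. Equivalently,
\begin{equation}
\label{eqn:wronskian}
\Bigl((\eta^2-1)^{\gamma/2}\,W\Bigr)'=-\gamma\,(\eta^2-1)^{\gamma/2-1}\,Y_pY_{p+1}.
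\end{equation}
By \eqref{eqn:asymp}, $(\eta^2-1)^{\gamma/2}W=O(\eta^{\gamma-2p-2})=O(\eta^{-d-1})$ tends to $0$ as $\eta\to\infty$. Its derivative has the sign of $-\gamma$ everywhere, so $W$ has the sign of $\gamma$.
\end{proof}

\begin{remark}
\label{rmk:threshold}
System \eqref{eqn:system} explains the threshold $m=1-\frac2{d-1}$. The ratio $y=Y_q/Z_q$ solves the Riccati equation $(\eta^2-1)y'=d\eta y-1-q(d-q)y^2$, in which $q$ enters only through $q(d-q)$. The determinant $W$ compares the ratios for $q=p$ and $q=p+1$, and these two values give the same equation precisely when $2p+1=d$.
\end{remark}

\subsection{The branch with an atom}
Let $p<d/2$, and define $\kappa_2=K(\bh)=\bh/\bs=1/H(1)$. On $[\bh,\infty)$, the function $s$ increases strictly from $\bs$ to $1$ and satisfies $hs'=p(1-s)$, by \eqref{eqn:s}. Using also \eqref{eqn:sbar}, we find
\begin{equation}
\label{eqn:Kprime}
K'=\frac{(p+1)s-p}{s^2}\quad\text{on }(\bh,\infty),\qquad (p+1)\bs-p=\frac{p\,\gamma}{d-p}.
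\end{equation}

\begin{lemma}
\label{lem:K}
In each of the cases i)--iii) there is $h_*\geq0$ such that the continuous function $K$ is strictly decreasing on $[0,h_*]$, and strictly increasing to $\infty$ on $[h_*,\infty)$. In cases i) and ii), $h_*=0$. In case iii), $h_*>\bh$.
\end{lemma}

\begin{proof}
Since $s\leq1$, we have $K(h)\geq h\to\infty$. Recall that $K=1/H$ on $(0,\bh)$, where $h$ is a decreasing function of $\eta$.

If $\gamma>0$, then $K$ is strictly increasing on $[0,\bh)$ by Lemma \ref{lem:H}. When $\bh<\infty$, it is also strictly increasing on $[\bh,\infty)$, by \eqref{eqn:Kprime}.

If $\gamma<0$, then $K$ is strictly decreasing on $[0,\bh]$ by Lemma \ref{lem:H}. By \eqref{eqn:Kprime}, $K'$ changes sign exactly once on $(\bh,\infty)$, from negative to positive, at the point $h_*$ where $s(h_*)=p/(p+1)$.
\end{proof}

In case iii), we set $\kappa_3=K(h_*)$. Solving $s(h_*)=p/(p+1)$ in \eqref{eqn:s} gives
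\[
\kappa_3=\kappa_2\,(2-m)\,\bs\left(\frac{(2-m)(1-\bs)}{1-m}\right)^{1-m}.
\]

In terms of the parameters $\eta$ and $\alpha$ of \eqref{eqn:nu}, the condition $K(h)=\kappa$ becomes
\begin{align}
H(\eta)&=1/\kappa,&&\eta>1,\label{eqn:eq-eta}\\
\kappa\bigl(\alpha+(1-\alpha)\bs\bigr)&=\kappa_2\,\bs\,(1-\alpha)^{m-1},&&0<\alpha<1,\label{eqn:eq-alpha}
\end{align}
for $0<h<\bh$ and for $h>\bh$, respectively. These are the equations that define the equilibria in \cite[Proposition 3.1]{FP}. Their solutions can now be counted.

\begin{proposition}[Branches of equilibria]
\label{prop:branches}
We have $\kappa_1<\kappa_2$ in case ii), and $\kappa_3<\kappa_2<\kappa_1$ in case iii).

\noindent a) Equation \eqref{eqn:eq-eta} is solvable exactly when $\kappa>\kappa_1$ in case i), when $\kappa_1<\kappa<\kappa_2$ in case ii), and when $\kappa_2<\kappa<\kappa_1$ in case iii). The solution $\eta_\kappa$ is unique, and we write
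\[
\rho_\kappa=\frac{(\eta_\kappa-t)^{-p}}{Z_p(\eta_\kappa)} .
\]

\noindent b) In case ii), equation \eqref{eqn:eq-alpha} has one solution if $\kappa>\kappa_2$, and none otherwise. In case iii), it has no solution if $\kappa<\kappa_3$, two if $\kappa_3<\kappa<\kappa_2$, and one if $\kappa=\kappa_3$ or $\kappa\geq\kappa_2$. In both cases, we write $\alpha_\kappa$ for the largest solution.
\end{proposition}

\begin{proof}
Apply the intermediate value theorem on the intervals of monotonicity in Lemma \ref{lem:K}, using $K(0)=\kappa_1$, $K(\bh)=\kappa_2$ and, in case iii), $K(h_*)=\kappa_3$.
\end{proof}

\section{Global minimizers}
\label{sect:minimizers}

The following statement contains \cite[Theorem 4.1]{FP}. (In part b) of that theorem, the range of case ii) is printed in place of the range of case iii).)

\begin{theorem}[Classification of ground states]
\label{thm:main}
Let $d\geq1$. For every $\kappa>0$, the energy $E$ attains its minimum on $\calP(\bbs^d)$. Up to rotation, the complete list of global minimizers is as follows.

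\noindent a) In cases i) and ii), the minimizer is $\rhou$ for $\kappa\leq\kappa_1$. For $\kappa>\kappa_1$, it is
\begin{itemize}
\item in case i), the density $\rho_\kappa$;
\item in case ii), the density $\rho_\kappa$ if $\kappa<\kappa_2$, the density $\brho$ if $\kappa=\kappa_2$, and the measure $\mu_{\alpha_\kappa}$ if $\kappa>\kappa_2$.
\end{itemize}
The differences $E[\rhou]-E[\rho_\kappa]$ and $E[\rhou]-E[\mu_{\alpha_\kappa}]$ together form a strictly increasing function of $\kappa>\kappa_1$.

\noindent b) In case iii), there is $\kappa_c\in(\kappa_3,\kappa_1)$ such that the minimizers are
\begin{itemize}
\item $\rhou$ if $\kappa<\kappa_c$;
\item both $\rhou$ and $\mu_{\alpha_\kappa}$ if $\kappa=\kappa_c$;
\item $\mu_{\alpha_\kappa}$ if $\kappa>\kappa_c$.
\end{itemize}
The difference $E[\rhou]-E[\mu_{\alpha_\kappa}]$ is strictly increasing for $\kappa\geq\kappa_3$.
\end{theorem}

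\begin{proof}
By Proposition \ref{prop:reduction}, minimizers exist, and we only have to find the maximizers of $G_\kappa$. Let $\kappa_*=K(h_*)$, so that $\kappa_*=\kappa_1$ in cases i) and ii), and $\kappa_*=\kappa_3$ in case iii). For $\kappa\geq\kappa_*$, let $h_\kappa$ be the unique solution of $K(h)=\kappa$ in $[h_*,\infty)$. By Lemma \ref{lem:K}, it is continuous and strictly increasing in $\kappa$. For $\kappa>\kappa_1$, the equilibrium $\nu_{h_\kappa}$ is the one named in part a) in cases i) and ii). In case iii), it is $\mu_{\alpha_\kappa}$ for all $\kappa\geq\kappa_3$.
\smallskip

{\em Step 1: Only $0$ and $h_\kappa$ can be maximizers.} By \eqref{eqn:Gprime}, $G_\kappa'$ has the sign of $\kappa-K$ on $(0,\infty)$. If $\kappa\leq\kappa_*$, then $G_\kappa$ is strictly decreasing, and $0$ is its only maximizer. If $\kappa\geq\kappa_*$, then $h_\kappa$ is the only maximizer of $G_\kappa$ on $[h_*,\infty)$. No point $h\in(0,h_*)$ is a maximizer: it would satisfy $K(h)=\kappa$, so $\kappa-K$ would be positive just to its right.
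\smallskip

{\em Step 2: The energy difference increases.} For $\kappa\geq\kappa_*$, Proposition \ref{prop:reduction} a) gives
\[
\Delta(\kappa):=E[\rhou]-E[\nu_{h_\kappa}]=G_\kappa(h_\kappa),
\]
which is continuous in $\kappa$. If $\kappa_*\leq\kappa<\kappa'$, then the definition of $G_\kappa$ and Step 1 yield
\[
\Delta(\kappa)=G_\kappa(h_\kappa)\leq G_{\kappa'}(h_\kappa)<G_{\kappa'}(h_{\kappa'})=\Delta(\kappa').
\]
This proves the monotonicity statements. Since $G_\kappa(0)=0$, the sign of $\Delta(\kappa)$ decides between $0$ and $h_\kappa$.
\smallskip

{\em Step 3: The sign of the energy difference.} In cases i) and ii), $h_{\kappa_1}=0$. So $\Delta(\kappa_1)=0$ and $\Delta(\kappa)>0$ for $\kappa>\kappa_1$, which proves a).

In case iii), $\Delta(\kappa_3)=G_{\kappa_3}(h_*)<0$, because $G_{\kappa_3}$ is strictly decreasing and $h_*>0$. On the other hand, $K<\kappa_1$ on $(0,h_{\kappa_1})$ by Lemma \ref{lem:K}, so $G_{\kappa_1}$ is strictly increasing there and $\Delta(\kappa_1)>0$. Hence $\Delta$ has exactly one zero $\kappa_c$, and it lies in $(\kappa_3,\kappa_1)$. This proves b).
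\end{proof}

\begin{remark}
\label{rmk:borderline}
The only exponent not covered by cases i)--iii) is $m=1-\frac2{d-1}$, with $d\geq4$. Here $\gamma=0$. By Lemma \ref{lem:H} and \eqref{eqn:Kprime}, $K$ equals $\kappa_1=\kappa_2$ on $[0,\bh]$ and then increases strictly to $\infty$. Proposition \ref{prop:reduction} and \eqref{eqn:Gprime} again give all the minimizers up to rotation. They are $\rhou$ for $\kappa<\kappa_1$, the whole family $\{\nu_h:0\leq h\leq\bh\}$ for $\kappa=\kappa_1$, and $\mu_\alpha$, with $\alpha$ the unique solution of \eqref{eqn:eq-alpha}, for $\kappa>\kappa_1$.
\end{remark}

\end{document}
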